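# Photon Blockade with Fourth-Power Cooperativity Scaling at Finite Photon Number in Spin-Exchange Cavity EIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference can cancel the two-photon amplitude of a weakly driven cavity, but quantum jumps restore photon pairs once the cavity is appreciably occupied. We bound this effect in the full master equation for interacting three-level emitters under electromagnetically induced transparency (EIT), with one probe applied to the cavity. We first find the necessary and sufficient condition under which the weak-drive two-photon amplitude vanishes while the cavity keeps its entire empty-cavity population. We then prove that, in the high-finesse limit at fixed photon number, a matched interaction gives $g^{(2)}(0)=O(C^{-4})$, where $C$ is the collective cooperativity. With an Ising coupling included, the bound is uniform in the number of emitters. For two exchange-coupled emitters we prove a matching lower bound, valid from weak drive into saturation. It shows that the exponent four is exact, that it can be reached at photon numbers up to $1/6$, and that either a fixed mismatch or spontaneous Raman decay lowers it to two.

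## I. Introduction

A photon-blockade source should hold one photon often and two photons rarely. Pairs can be suppressed by an anharmonic spectrum [2,3] or by destructive interference [4], and the two mechanisms can be combined [5]. In ensembles of two-level emitters, the interference comes at the price of low transmission [6]. Cavity EIT is attractive because its dark polariton [7] has no component in the lossy excited state. It supports blockade with multilevel atoms [2,8] and with Rydberg ensembles [9].

Tang *et al.* [1] recently studied two three-level emitters with spin exchange in a cavity. They showed numerically that aligning the dark-polariton resonance with an interference minimum gives $g^{(2)}(0)\simeq3\times10^{-3}$ at photon number $0.026$, which is $65\%$ of the empty-cavity value. Their work does not determine whether the cancellation can be exact, or how far the pair correlation can be lowered at a given brightness.

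Other recent schemes set the benchmark. At weak drive, fourth-power scaling with the nonlinearity is known for a Kerr output field [10], and zeros of $g^{(2)}(0)$ at high transmission are known for chiral waveguides [11]. Two-photon coupling to $N$ emitters gives $g^{(2)}(0)\propto N^{-2}$, that is, $C^{-2}$, at unit transmission [12]. A second, interfering drive lowers the prefactor but keeps this scaling [13]. A three-body interaction allows photon numbers close to one [14]. Its weak-drive law is again $C^{-2}$, and the fitted decrease at finite drive is slower. Abd-Rabbou and Qiao [15] showed, order by order in the drive, that quantum jumps can dominate the residual correlation at an interference zero. A prediction at finite brightness must therefore control the jumps.

Here we develop the matching idea of Ref. [1] into such a prediction. We tune the three detunings independently, which makes the medium exactly transparent to the first photon, and solve the cancellation condition for the second. We then bound the stationary state of the full master equation, with no truncation in photon number. The result is a $C^{-4}$ law at fixed photon number, together with its converse for two emitters. We know of no earlier derivation of a law faster than $C^{-2}$ at fixed photon number. All results are analytic.

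## II. Model and theoretical framework

*Hamiltonian and dissipation.*—We couple $N\ge2$ identical emitters with levels $g,e,m$ in phase to a cavity mode $a$. In the frame of the probe, with $\hbar=1$, the Hamiltonian is $H=H_0+\eta(a+a^\dagger)$, where

$$
\begin{aligned}
H_0={}&\Delta_c a^\dagger a+\Delta_eN_e+\delta_mN_m+\sum_j\big(g\,a^\dagger\sigma_{ge}^{(j)}+\Omega\,\sigma_{me}^{(j)}+\text{H.c.}\big)\\
&+J\sum_{i\ne j}\sigma_{mg}^{(i)}\sigma_{gm}^{(j)}+\frac V2N_m(N_m-1).
\end{aligned}\tag{1}
$$

Here $\sigma_{\alpha\beta}=|\alpha\rangle\langle\beta|$ and $N_\alpha=\sum_j\sigma^{(j)}_{\alpha\alpha}$. The system of Ref. [1] at zero coupling phase is the case $N=2$, $V=0$. The Ising coupling $V$ is needed only for estimates uniform in $N$.

The jump operators $L$ are those of Ref. [1]. The *lowering* jumps $\sqrt\kappa\,a$, $\sqrt{\gamma_{ge}}\,\sigma_{ge}^{(j)}$ and $\sqrt{\gamma_m}\,\sigma_{gm}^{(j)}$ each remove one excitation. The *Raman* jumps $\sqrt{\gamma_{me}}\,\sigma_{me}^{(j)}$ preserve the excitation number $a^\dagger a+N_e+N_m$. With $\gamma=\gamma_{ge}+\gamma_{me}$,

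$$
\begin{aligned}
&\dot\rho=-i(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger)+\sum_LL\rho L^\dagger,\\
&H_{\rm eff}=\mathcal H+\eta(a+a^\dagger),\qquad
\mathcal H=H_0-\tfrac i2(\kappa a^\dagger a+\gamma N_e+\gamma_mN_m).
\end{aligned}\tag{2}
$$

We study the stationary values of $n_s=\langle a^\dagger a\rangle$ and $g^{(2)}(0)=\langle a^{\dagger2}a^2\rangle/n_s^2$. We abbreviate

$$
\begin{aligned}
&G=\sqrt N g,\qquad G'=\sqrt{N-1}\,g,\qquad C=\frac{4G^2}{\kappa\gamma},\qquad U=2J-V,\qquad w=\frac{2\Omega^2}{U}-J,\\
&\mathcal A=G^2+G'^2+\Omega^2,\qquad \mathcal B=(G'^2-\Omega^2)(g^2+\Omega^2),
\end{aligned}
$$

and assume $g,\Omega,\kappa,\gamma_{ge}>0$ and $U\ne0$. Exchange alone realizes every real value of $w$, since $J^2+wJ-\Omega^2=0$ has nonzero real roots.

*Transparency and the dark polariton.*—Reference [1] sets the three detunings equal. We instead impose throughout

$$
\Delta_c=0,\qquad \delta_m=-(N-1)J, \tag{3}
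$$

and leave $\Delta_e$ free. Let $|n\rangle$ denote $n$ photons with all emitters in $g$. Let $|n,E\rangle$, $|n,M\rangle$, $|n,EM\rangle$, and so on denote the normalized symmetric states with the indicated emitter excitations. Under Eq. (3), the polariton

$$
|D\rangle=\sqrt W\,|1\rangle-\sqrt{1-W}\,|0,M\rangle,\qquad W=\frac{\Omega^2}{G^2+\Omega^2},
$$

obeys $H_0|D\rangle=N_e|D\rangle=0$ for every $J$. Its linewidth $\Gamma=\kappa W+\gamma_m(1-W)$ contains no excited-state loss.

*Two-photon amplitude.*—Let $P_n$ project on the $n$-excitation manifold, and let $\mathcal H_n$ be the restriction of $\mathcal H$ to it. The no-jump amplitudes and the correlation they predict are

$$
\psi_1=-\eta\mathcal H_1^{-1}|1\rangle,\qquad \psi_2=-\eta\mathcal H_2^{-1}a^\dagger\psi_1,\qquad g_0=\frac{2|\langle2|\psi_2\rangle|^2}{|\langle1|\psi_1\rangle|^4}.\tag{4}
$$

The value $g_0$ is the $\eta\to0$ limit of $g^{(2)}(0)$ whenever all jumps are lowering and no excited eigenvector of $H_0$ is annihilated by all of them [15,16]. The first condition means $\gamma_{me}=0$. The second always holds here, because every eigenvector without an $e$ component contains photons (Appendix B).

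*Experimental considerations.*—The fourth-power law will require a closed $g$–$e$ transition and $\gamma_m=O(\kappa)$. A ladder with a cycling lower transition and a long-lived upper level has this structure, as in cavity Rydberg experiments [17]. Our model assumes equal interactions between all pairs and omits pure dephasing, which is known to impose its own floor [15].

## III. Results

*Exact cancellation at full transparency.*—Put $k=\kappa/2$, $y=\gamma/2$ and $\zeta=y+i\Delta_e$, and define

$$
\begin{aligned}
\mathcal T&=\zeta(G^2+\Omega^2+k^2+k\zeta)+kG'^2,\\
\mathcal N&=\mathcal B-(k+\zeta)(k\Omega^2+\zeta G'^2)-(\zeta+iw)\mathcal T .
\end{aligned}\tag{5}
$$

Let $\Theta$ be the real value of $\mathcal N$ at $\Delta_e=w=0$.

**Proposition 1.** *Let $\gamma_m=0$. Then $|\langle1|\psi_1\rangle|^2=4\eta^2/\kappa^2$, the empty-cavity value, and*

$$
g_0=\left|\frac{k\mathcal N}{G^2G'^2(k+\zeta)-k\mathcal N}\right|^2 .\tag{6}
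$$

*For given $\Omega$, there are real $\Delta_e$ and $w$ with $g_0=0$ if and only if $\Theta\ge0$.*

Appendix A gives the proof and the operating points. For two emitters,

$$
\Theta=g^4-g^2y(3y+2k)-(\Omega^2+y^2)(\Omega^2+k^2+ky).
$$

A suitable control field therefore exists exactly when

$$
g^4>g^2y(3y+2k)+ky^2(k+y).
$$

Consider the coupling and linewidths of Ref. [1], $g=6\kappa$ and $\gamma=\kappa$, with $\gamma_{me}=\gamma_m=0$. One solution is $\Delta_e=0$ and $J=\Omega\simeq5.92\kappa$, where $(\Omega^2+\kappa^2/4)(\Omega^2+\kappa^2/2)=1251\kappa^4$. At this point the weak-drive correlation is zero and the population is $100\%$ of the empty-cavity value.

For many emitters, the choice $\Omega^2=G^2/2$ gives $\Theta=G^4/4+O(G^2)$ as $N\to\infty$. Exact cancellation is then possible for any single-emitter coupling.

*Steady state at finite drive.*—Our main result includes saturation and every jump in Eq. (2). It applies to a high-finesse cavity, $\kappa\ll G$, with emitters whose linewidth can be comparable to $G$.

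**Theorem 2.** *Fix $\Lambda>1$ and measure rates in units of $G$. Suppose that*

$$
\Lambda^{-1}\le\Omega,\ \gamma_{ge},\ |U|\le\Lambda,\qquad |\Delta_e|,\ N|J|,\ |V|,\ \gamma_{me}\le\Lambda,\qquad 0<\eta\le\Lambda\kappa,\qquad\gamma_m\le\Lambda\kappa,
$$

*and that either $N\le\Lambda$ or $\gamma_m\ge\kappa/\Lambda$. There are $\kappa_0,K>0$, depending only on $\Lambda$, such that for $\kappa\le\kappa_0$ every stationary state satisfies*

$$
n_s=\frac{4\eta^2W^2}{\Gamma^2+8\eta^2W}\,[1+O(\kappa)],\tag{7}
$$

$$
g^{(2)}(0)\le K\,[\,g_0+\kappa^2(\eta^2+\gamma_{me})\,].\tag{8}
$$

*For $N=2$ it also satisfies*

$$
g^{(2)}(0)\ge K^{-1}[\,g_0+\kappa^2(\eta^2+\gamma_{me})\,].\tag{9}
$$

*For all $N$, $g_0\asymp\kappa^2|\mathcal M|^2$, where $\mathcal M=\mathcal M_0+O(\kappa)$ and*

$$
\mathcal M_0=\frac{\sqrt{W/2}}{G^2G'^2}\Big[\mathcal A\epsilon+\frac{\mathcal B}{\epsilon}+(G^2+\Omega^2)w\Big],\qquad\epsilon=\Delta_e-\frac{i\gamma}2.\tag{10}
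$$

Here and below, $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants that depend only on $\Lambda$. The proof is in Appendices B–D.

The three terms in Eq. (8) have distinct origins. The first is the coherent mismatch. The second collects three-excitation processes and the transients that follow lowering jumps. The third arises because the emitters screen the probe with an amplitude of order $\eta/G$ in $|1,E\rangle$. A Raman jump converts this state into $|1,M\rangle$, which can then evolve into two photons. By Eq. (9), this contribution survives as $\eta\to0$. The no-jump amplitudes therefore do not give the weak-drive correlation when $\gamma_{me}>0$, as is the case in Ref. [1].

*Fourth-power law and its limits.*—The real and imaginary parts of Eq. (10) show that $\mathcal M_0=0$ exactly when

$$
\Delta_e^2+\frac{\gamma^2}4=\frac{\mathcal B}{\mathcal A},\qquad w=-\frac{2\mathcal A\,\Delta_e}{G^2+\Omega^2}.\tag{11}
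$$

Now increase the finesse. That is, let $\kappa\to0$ at fixed $H_0$, $\gamma_{ge}$, $\gamma_{me}$, $\eta/\kappa$ and $\gamma_m/\kappa$. Then $C\propto1/\kappa$, and $n_s$ tends to a positive constant by Eq. (7).

**Corollary 3.** *In this limit:*

*(a) If $\gamma_{me}=0$ and Eq. (11) holds, then $g^{(2)}(0)=O(C^{-4})$.*

*(b) For $N=2$, $g^{(2)}(0)\asymp C^{-4}$ under the conditions of (a), and $g^{(2)}(0)\asymp C^{-2}$ otherwise.*

*(c) For $N=2$, the conditions of (a) can be met if and only if $g>\sqrt3\,\gamma/2$. The supremum of the limiting photon number over all such operating points is $1/6$.*

*Proof.* Under Eq. (11), $\mathcal M=O(\kappa)$ and $g_0=O(\kappa^4)$. Otherwise $g_0\asymp\kappa^2$. Parts (a) and (b) follow from Eqs. (8) and (9), in which $\eta\asymp\kappa$.

For $N=2$, $\mathcal B/\mathcal A=(g^4-\Omega^4)/(3g^2+\Omega^2)$, which decreases from $g^2/3$ as $\Omega$ grows. This gives the threshold and forces $\Omega<g$, hence $W<1/3$. Equation (7) then gives $\lim n_s<W/2<1/6$. The value $1/6$ is approached by taking $\gamma/g$ small, $\Omega$ close to $g$, and $\eta/\kappa$ large. ∎

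The same estimates show that the law tolerates errors of order $\kappa/G$ in $\Delta_e/G$ and $w/G$, and a Raman branching ratio of order $(\kappa/G)^2$. If $\gamma_m=\gamma_{me}=0$ and the exact zero of Proposition 1 is used, two emitters obey

$$
g^{(2)}(0)\asymp n_s\,C^{-4}
$$

uniformly from vanishing drive into saturation. The linear dependence on $n_s$ is the first-order blockade of Ref. [15]. Our result fixes its scaling with $C$ and extends it beyond the expansion in the drive.

Strong single-emitter coupling is not required. Take $\Omega=\gamma=G/2$. Then $\mathcal B/\mathcal A\ge G^2/12$ for every $N\ge2$, so Eq. (11) has a solution with $\Delta_e^2\ge G^2/48$. Choose $J=0$, $V=-2\Omega^2/w$, and a fixed $\gamma_m/\kappa>0$. One value of $\Lambda$ then serves all $N$. At any fixed $n_s<1/10$, the bound $O(C^{-4})$ holds with a constant independent of $N$, however small the single-emitter cooperativity $C/N$ is.

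As a power of $\kappa$ divided by the coupling, the exponent four equals that of the weak-drive laws in Refs. [10,12,13]. The present law holds at finite photon number, and it does not require the emitter linewidth to shrink along with $\kappa$. The second property is what turns $C^{-2}$ into $C^{-4}$. The scheme of Ref. [14] reaches larger photon numbers than ours, with a slower decrease of the pair correlation.

## IV. Conclusion

We have shown that spin-exchange cavity EIT can cancel the two-photon amplitude exactly without reducing the single-photon response, and we have determined when this is possible. With all quantum jumps included, the matched system has a pair correlation $O(C^{-4})$ at fixed photon number. For two emitters tuned to transparency, upper and lower bounds agree up to constants and identify the contributions of mismatch, drive and Raman decay.

The finite-drive statements are asymptotic, and we have not evaluated their constants. The lower bound covers two emitters under Eq. (3). Whether larger arrays with engineered interactions can also cancel the jump transients, and so exceed the exponent four, remains open.

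## Appendix A: Two-excitation amplitudes

Let $\gamma_m=0$, $c=-ik$ and $\epsilon=-i\zeta$. In the basis $|2\rangle$, $|1,E\rangle$, $|1,M\rangle$, $|0,EE\rangle$, $|0,EM\rangle$, $|0,MM\rangle$,

$$
\mathcal H_2=\begin{pmatrix}
2c&\sqrt2G&0&0&0&0\\
\sqrt2G&c+\epsilon&\Omega&\sqrt2G'&0&0\\
0&\Omega&c&0&G'&0\\
0&\sqrt2G'&0&2\epsilon&\sqrt2\Omega&0\\
0&0&G'&\sqrt2\Omega&\epsilon-J&\sqrt2\Omega\\
0&0&0&0&\sqrt2\Omega&-U
\end{pmatrix}.\tag{A1}
$$

*Closed form.*—Direct substitution gives $\psi_1=\alpha(|1\rangle-(G/\Omega)|0,M\rangle)$ with $\alpha=-\eta/c$. This proves the first claim of Proposition 1.

Write $\psi_2=\alpha^2x$. Then $\mathcal H_2x=c\,\mathbf b$ with $\mathbf b=(\sqrt2,0,-G/\Omega,0,0,0)^T$. Set $\sqrt2x_1=1-\xi$, so that $g_0=|1-\xi|^2$. Rows 1, 3, 4 and 6 give

$$
x_2=\frac{c\xi}G,\quad x_3=-\frac G\Omega-\frac{\Omega\xi}G-\frac{G'x_5}c,\quad \sqrt2x_4=-\frac{G'x_2+\Omega x_5}\epsilon,\quad x_6=\frac{\sqrt2\Omega x_5}U .
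$$

Rows 2 and 5 become

$$
x_5=-\frac{\xi c\epsilon}{GG'\Omega(c+\epsilon)}\Big[G^2+\Omega^2-c(c+\epsilon)+\frac{G'^2c}\epsilon\Big],
$$

$$
\frac{GG'}\Omega+\frac{\xi G'\Omega(c+\epsilon)}{G\epsilon}=\Big(\epsilon+w-\frac{G'^2}c-\frac{\Omega^2}\epsilon\Big)x_5 .
$$

Eliminating $x_5$ and using $G^2-G'^2=g^2$ yields

$$
\xi\,[G^2G'^2(c+\epsilon)-c\mathcal N]=G^2G'^2(c+\epsilon),
$$

with

$$
\mathcal N=\mathcal B+(c+\epsilon)(\Omega^2c+G'^2\epsilon)+(\epsilon+w)\big\{\epsilon[G^2+\Omega^2-c(c+\epsilon)]+G'^2c\big\}.
$$

This is Eq. (5), and Eq. (6) follows.

*Threshold.*—Put $b=G^2+\Omega^2+k^2+2ky$, and let $\mathcal T_0>0$ be the value of $\mathcal T$ at $\Delta_e=0$. Then $\mathcal T=\mathcal T_0-k\Delta_e^2+ib\Delta_e$, which never vanishes, and

$$
\begin{aligned}
\mathcal N&=\mathcal R-i(\Delta_e+w)\mathcal T,\\
\mathcal R&=\Theta+(G'^2+ky)\Delta_e^2-i\Delta_e\,[k(G'^2+\Omega^2)+2yG'^2+yb].
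\end{aligned}
$$

Thus $\mathcal N=0$ exactly when $\mathrm{Re}(\mathcal R\mathcal T^*)=0$ and $w=\mathrm{Im}(\mathcal R/\mathcal T)-\Delta_e$. On expanding, the first condition reads

$$
\Theta\,\mathcal T_0=\mathcal K\Delta_e^2+k(G'^2+ky)\Delta_e^4,
$$

where

$$
\mathcal K=kG'^2(2g^2+3\Omega^2+k^2)+k^2y(\Omega^2+2y^2)+yG'^2(b-k^2)+yb(b-2ky)>0 .
$$

It has a real solution if and only if $\Theta\ge0$, and $|\Delta_e|$ is then unique. This proves Proposition 1. ∎

*The limit $\kappa=\gamma_m=0$.*—The vector $z^0=-\mathcal H_2^{-1}a^\dagger|D\rangle$ solves $\mathcal H_2z^0=-\sqrt W\,\mathbf b$ with $c=0$. Rows 1, 3 and 4 give

$$
z^0_2=-\frac{\sqrt W}G,\qquad z^0_5=\frac{\sqrt W(G^2+\Omega^2)}{GG'\Omega},\qquad z^0_4=-\frac{\sqrt W(g^2+\Omega^2)}{\sqrt2\,\epsilon\,GG'}.\tag{A2}
$$

Rows 6, 5 and 2 then give $z_1^0=\mathcal M_0$, as written in Eq. (10).

## Appendix B: Stationary identities and decay of the excited manifolds

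From here on, $G=1$, the hypotheses of Theorem 2 hold, and $\rho$ is stationary. We write $s=\eta/\kappa\le\Lambda$ and decrease $\kappa_0$ whenever necessary.

For an operator $Y$ supported on finitely many manifolds, put $\|Y\|_\rho^2=\mathrm{Tr}(Y\rho Y^\dagger)$. Bras count as such operators. This seminorm obeys the Cauchy–Schwarz inequality. Multiplying Eq. (2) by $Y$ and $Y'^\dagger$ gives

$$
0=-iYH_{\rm eff}\,\rho\,Y'^\dagger+iY\rho\,(Y'H_{\rm eff})^\dagger+\sum_LYL\,\rho\,(Y'L)^\dagger.\tag{B1}
$$

Suppose that $YH_{\rm eff}=hY+F$ for a matrix $h$. Set $Y'=Y$ and take the trace against $X\ge0$. With $Q=i(Xh-h^\dagger X)$, this gives

$$
\mathrm{Tr}(QY\rho Y^\dagger)=\sum_L\|X^{1/2}YL\|_\rho^2+2\,\mathrm{Im}\,\mathrm{Tr}(XF\rho Y^\dagger).\tag{B2}
$$

If $e^{-iht}$ decays, any prescribed $Q\ge0$ is obtained from the Lyapunov solution $X=\int_0^\infty e^{ih^\dagger t}Qe^{-iht}dt$. For $Q=1$, let $\tau=\|X\|$. Then

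$$
\|Y\|_\rho^2\le\tau\Big(\sum_L\|YL\|^2_\rho+2\|Y\|_\rho\|F\|_\rho\Big),
$$

and consequently

$$
\|Y\|_\rho^2\le2\tau\sum_L\|YL\|_\rho^2+4\tau^2\|F\|_\rho^2 .\tag{B3}
$$

Let $P_b=P_1-|D\rangle\langle D|$. The next lemma is a quantitative form of the Hautus observability test [18]. It applies to the full manifolds, including their nonsymmetric states.

**Lemma 4.** *Let $h$ be $P_b\mathcal HP_b$ on the range of $P_b$, or $\mathcal H_n$ with $2\le n\lesssim1$. Then $\|h^{-1}\|\lesssim1$ and $\tau\lesssim1$. This remains true at $\kappa=\gamma_m=0$.*

*Proof.* On a fixed manifold, $\|H_0\|\lesssim1$, because $\sqrt Ng=1$ and $N|J|\le\Lambda$. On states without an $e$ component, write $H_0=H_d+T$. Here $H_d$ preserves that subspace and

$$
T=\sum_j\big(g\,a\sigma_{eg}^{(j)}+\Omega\sigma_{em}^{(j)}\big).
$$

Let $\phi_S$ be the amplitude for the emitters in the set $S$ to be in $m$. The equation $T\phi=0$ requires

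$$
\Omega\,\phi_{S\cup\{j\}}=-g\sqrt{n-|S|}\,\phi_S\qquad\text{for every }j\notin S.
$$

The kernel of $T$ is therefore spanned by a single symmetric unit vector $D_n$, with $D_1=D$. Its component with $l$ metastable excitations is proportional to

$$
(-g/\Omega)^l\Big[\binom Nl\frac{n!}{(n-l)!}\Big]^{1/2}.
$$

On that component, $H_d=-Ul(l-1)/2$. For $n\ge2$, the weights of $l=0$ and $l=2$ are bounded below. Hence $\|(H_d-\omega)D_n\|\gtrsim1$ for all real $\omega$.

Next, $T$ is bounded below on the orthogonal complement of $D_n$. With $S_-=\sum_j\sigma_{gm}^{(j)}$,

$$
T^\dagger T=g^2a^\dagger a(N-N_m)+\Omega^2N_m+g\Omega(a^\dagger S_-+aS_-^\dagger).
$$

On a multiplet of pseudospin $N/2-q$, with $0\le q\le n$, this is a matrix of size at most $n+1$. As $N\to\infty$, it converges to $(Ga+\Omega d)^\dagger(Ga+\Omega d)+q\Omega^2$ acting on $n-q$ bosons, where $d$ is a second boson mode. The limit has one zero eigenvalue for $q=0$ and none for $q>0$, just as at every finite $N$. Compactness in $\Omega$ and $1/N$ gives a uniform gap.

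Now let $\phi$ be a unit vector with $\|(h-\omega)\phi\|=\nu\le1$ for some real $\omega$, so that $|\omega|\lesssim1$. The imaginary part of $\langle\phi|(h-\omega)|\phi\rangle$ shows that the mean loss rate is at most $2\nu$. Thus the $e$ component of $\phi$ and the vector $(H_0-\omega)\phi$ both have norm $O(\sqrt\nu)$.

The remaining component $\phi_0$ then satisfies

$$
\|T\phi_0\|+\|(H_d-\omega)\phi_0\|\lesssim\sqrt\nu .
$$

The gap gives $\phi_0=\lambda D_n+O(\sqrt\nu)$. For $n\ge2$, the bound on $(H_d-\omega)D_n$ gives $|\lambda|\lesssim\sqrt\nu$. On the range of $P_b$ we may take $\lambda=0$. In both cases $1\lesssim\sqrt\nu$.

The resolvent of $h$ is therefore uniformly bounded on the real axis. Since $h$ is dissipative and bounded, Plancherel's theorem gives

$$
\int_0^\infty\|e^{-iht}\phi\|^2dt=\frac1{2\pi}\int\|(h-\omega)^{-1}\phi\|^2d\omega\lesssim1 .\qquad∎
$$

## Appendix C: Photon number and upper bound

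Write $u=\langle0|$, $v=\langle D|$, $p_n=\|P_n\|_\rho^2$, $p_b=\|P_b\|_\rho^2$ and $p_D=\|v\|_\rho^2$.

*Populations.*—Let $\Phi_n$ be the total rate of lowering jumps out of manifold $n$. Stationarity of $p_0+\dots+p_{n-1}$ gives

$$
\Phi_n=2\eta\,|\mathrm{Im}\,\mathrm{Tr}(P_na^\dagger P_{n-1}\rho)|\le2\eta\sqrt{n\,p_np_{n-1}}.\tag{C1}
$$

If $\gamma_m\ge\kappa/\Lambda$, then $\Phi_n\gtrsim\kappa np_n$. If $N\le\Lambda$, the same holds for $n\ge2N$, since at least $n-N$ excitations are photons. Hence there is $n_0$ with $4\le n_0\lesssim1$ such that $p_n\lesssim p_{n-1}/n$ for all $n>n_0$.

For $2\le n\le n_0$, take $Y=P_n$ and $F=\eta(a^\dagger P_{n-1}+aP_{n+1})$ in Eq. (B2), with $Q=1$. The lowering jumps contribute $\Phi_{n+1}$, and the Raman jumps at most $(\gamma_{me}/\gamma_{ge})\Phi_n$. Lemma 4 and Eq. (C1) give

$$
p_n\lesssim\eta\sqrt{p_n}\,(\sqrt{p_{n-1}}+\sqrt{p_{n+1}}).
$$

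Downward induction from $n_0$ yields $p_n\lesssim\eta^2p_{n-1}$.

For $Y=P_b$, the remainder is $F=P_b\mathcal H|D\rangle v+\eta P_b(a^\dagger P_0+aP_2)$. Since $\mathcal H|D\rangle=O(\kappa)$, we have $\|F\|_\rho\lesssim\kappa\sqrt{p_D}+\eta$. Equation (B2) with $X=1$ gives

$$
\gamma_{ge}\langle P_1N_e\rangle\le\Phi_2+2\sqrt{p_b}\,\|F\|_\rho,
$$

which bounds the Raman rate in this manifold. Using $Q=1$ and $\Phi_2\lesssim\eta^2$ then gives $p_b\lesssim\eta^2+\kappa^2p_D$.

Finally, $\kappa\langle1|\rho|1\rangle\le\Phi_1\le2\eta\langle1|\rho|1\rangle^{1/2}$. Thus $\langle1|\rho|1\rangle\le4s^2$ and $p_D\lesssim s^2+p_b$. Altogether,

$$
\begin{aligned}
&p_1\lesssim s^2,\qquad p_b\lesssim\eta^2,\qquad \Phi_1\lesssim\kappa s^2,\\
&p_n,\ \Phi_n\lesssim\eta^{2n-2}s^2\quad(n=2,3,4),\qquad \sum_{n\ge3}n^2p_n\lesssim\eta^4s^2 .
\end{aligned}\tag{C2}
$$

*Photon number.*—We have

$$
vH_{\rm eff}=-\tfrac i2\Gamma v+\eta\sqrt W\,u+f,\qquad uH_{\rm eff}=\eta\sqrt W\,v+f' .
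$$

By Eq. (C2), $\|f\|_\rho\lesssim\kappa\eta$ and $\|f'\|_\rho\lesssim\eta^2$. The jump terms obey $\sum_L\|vL\|_\rho^2\lesssim\eta^2$ and $\sum_L\|uL\|_\rho\|vL\|_\rho\lesssim\kappa\eta$. For the second estimate, the cavity and metastable jumps contribute $O(\kappa\sqrt{p_1p_2})$, and the $e\to g$ jumps contribute $O(\sqrt{p_bp_2})$.

Equation (B1) for the pairs $(v,v)$ and $(u,v)$ now gives

$$
\begin{aligned}
\Gamma p_D&=2\eta\sqrt W\,\mathrm{Im}(u\rho v^\dagger)+O(\eta^2),\\
\tfrac12\Gamma\,u\rho v^\dagger&=i\eta\sqrt W(p_0-p_D)+O(\kappa\eta).
\end{aligned}
$$

Since $p_0+p_D=1+O(\eta^2)$,

$$
p_D=\frac{4\eta^2W}{\Gamma^2+8\eta^2W}[1+O(\kappa)]\asymp s^2 .
$$

Equation (C2) gives $n_s=Wp_D+O(\kappa s^2)$, which proves Eq. (7).

*One-excitation fluctuations.*—Write $\psi_1=\vartheta\hat\psi$ with $v\hat\psi=1$. The $E$ and $M$ rows of $\mathcal H_1\psi_1=-\eta|1\rangle$ give $\hat\psi=|D\rangle+O(\gamma_m)$. Applying $v$ gives $|\vartheta|\asymp s$.

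The operator $Y_1=P_1-\psi_1u$ measures the departure from the no-jump amplitude. It obeys

$$
Y_1H_{\rm eff}=\mathcal H_1Y_1+\eta aP_2-\eta\psi_1\langle1| .
$$

Apply Eq. (B3) to $vY_1$, for which $\tau=1/\Gamma$, and to $P_bY_1$, for which $\tau\lesssim1$. The blocks of $\mathcal H_1$ that couple them are $O(\kappa)$, and $\|P_b\psi_1\|\lesssim\eta$. Therefore

$$
\begin{aligned}
\|vY_1\|_\rho^2&\lesssim\kappa^{-1}(\Phi_2+s^2\Phi_1+\gamma_{me}p_b)+\|P_bY_1\|_\rho^2+\kappa^{-2}\eta^2s^4,\\
\|P_bY_1\|_\rho^2&\lesssim\Phi_2+\eta^2\Phi_1+\gamma_{me}p_b+\kappa^2\|vY_1\|_\rho^2+\eta^4s^2 .
\end{aligned}
$$

Set $\beta=\eta+\kappa\sqrt{\gamma_{me}}$. Equation (C2) gives $\|P_bY_1\|_\rho+\kappa\|vY_1\|_\rho\lesssim s\beta$. For the operator

$$
E_1=P_1-\hat\psi v=P_bY_1+(|D\rangle-\hat\psi)vY_1,
$$

it follows that

$$
\|E_1\|_\rho+\|\mathcal H_1Y_1\|_\rho\lesssim s\beta.\tag{C3}
$$

*Two-excitation fluctuations.*—Put $Z=-\mathcal H_2^{-1}a^\dagger P_1$ and $Y_2=P_2-\eta Z$. Then $Y_2H_{\rm eff}=\mathcal H_2Y_2+F_2$, where

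$$
F_2=\eta aP_3-\eta Z(\mathcal H_1Y_1+\eta aP_2),\qquad\|F_2\|_\rho\lesssim\eta s\beta .
$$

In $\sum_L\|Y_2L\|_\rho^2$, the lowering jumps contribute $O(\Phi_3+\eta^2\Phi_2)=O(\eta^4s^2)$. The Raman jumps contribute $O(\gamma_{me}(p_2+\eta^2p_b))=O(\gamma_{me}\eta^2s^2)$. Equation (B3) gives

$$
\|Y_2\|_\rho\lesssim\eta s(\eta+\sqrt{\gamma_{me}}).\tag{C4}
$$

Define $z=Z\hat\psi$ and $\mathcal M=\langle2|z\rangle$. Lemma 4 and the resolvent identity give $z=z^0+O(\kappa)$, so $\mathcal M=\mathcal M_0+O(\kappa)$. Since $\psi_2=\eta\vartheta z$, Eq. (4) gives $g_0\asymp\kappa^2|\mathcal M|^2$.

We now have the exact decomposition

$$
P_2=\eta\,z\,v+Y_2+\eta ZE_1.\tag{C5}
$$

Combining it with Eqs. (C2)–(C4) gives

$$
\langle a^{\dagger2}a^2\rangle\le2\langle2|\rho|2\rangle+\sum_{n\ge3}n^2p_n\lesssim\eta^2s^2\big(|\mathcal M|^2+\eta^2+\gamma_{me}\big).
$$

Dividing by $n_s^2\asymp s^4$ proves Eq. (8). ∎

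## Appendix D: Lower bound for two emitters

Let $N=2$ and $\mathcal G=\langle a^{\dagger2}a^2\rangle^{1/2}/(\eta s)$. Equation (9) is equivalent to $|\mathcal M|+\sqrt{\gamma_{me}}+\eta\lesssim\mathcal G$. We bound the three terms in turn.

*Coherent mismatch.*—Use Eq. (B1) with $Y=Y_2$ and $Y'=v$. Since $\mathcal H_2^{-1}$ is bounded and $\|vH_{\rm eff}\|_\rho\lesssim\eta$,

$$
\|Y_2\rho v^\dagger\|\lesssim s\|F_2\|_\rho+\eta\|Y_2\|_\rho+\sum_L\|Y_2L\|_\rho\|vL\|_\rho\lesssim\eta s^2\beta .
$$

Here the lowering jumps contribute $O(\eta^3s^2)$ and the Raman jumps $O(\gamma_{me}\eta^2s)$.

Equation (C5) then gives $P_2\rho v^\dagger=\eta p_Dz+O(\eta s^2\beta)$. By Cauchy–Schwarz, every operator $R$ with $\|R\|\lesssim1$ satisfies

$$
\|Rz\|\lesssim\frac{\|RP_2\|_\rho}{\eta s}+\beta.\tag{D1}
$$

The choice $R=\langle2|$ gives

$$
|\mathcal M|\lesssim\mathcal G+\eta+\kappa\sqrt{\gamma_{me}}.\tag{D2}
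$$

*Raman decay.*—Let $X$ be the Lyapunov solution for $h=\mathcal H_2$ and $Q=|2\rangle\langle2|$. Let $S_{me}=\sigma_{me}^{(1)}+\sigma_{me}^{(2)}$. At $\kappa=\gamma_m=0$, Eqs. (A1) and (A2) give

$$
\langle2|\mathcal H_2^2S_{me}z^0\rangle=\sqrt2\,G\Omega z_2^0\ne0 .
$$

Hence $\langle2|e^{-i\mathcal H_2t}S_{me}z^0\rangle$ does not vanish identically. By continuity and compactness, $\|X^{1/2}S_{me}z\|\gtrsim1$.

Since $S_{me}|D\rangle=0$, we have $Y_2S_{me}=S_{me}P_2-\eta ZS_{me}P_b$. The last term has seminorm $O(\eta^2)=O(\kappa\eta s)$. Equation (D1) with $R=X^{1/2}S_{me}$ therefore gives $\|X^{1/2}Y_2S_{me}\|_\rho\gtrsim\eta s$.

In Eq. (B2) for $Y_2$, keep only the two Raman jumps. Their sum is at least $\tfrac12\gamma_{me}\|X^{1/2}Y_2S_{me}\|_\rho^2$. Thus

$$
\gamma_{me}\eta^2s^2\lesssim\|\langle2|Y_2\|_\rho^2+\eta^2s^2\beta(\eta+\sqrt{\gamma_{me}}).
$$

Equation (C5) gives $\|\langle2|Y_2\|_\rho\lesssim\eta s(\mathcal G+|\mathcal M|+\beta)$. Absorbing the small multiples of $\gamma_{me}$ on the left, we obtain

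$$
\sqrt{\gamma_{me}}\lesssim\mathcal G+|\mathcal M|+\eta.\tag{D3}
$$

*Three-excitation manifold.*—Put $Z_3=-\mathcal H_3^{-1}a^\dagger P_2$ and $Y_3=P_3-\eta Z_3$. Then

$$
Y_3H_{\rm eff}=\mathcal H_3Y_3+\eta aP_4-\eta Z_3(\mathcal H_2Y_2+\eta aP_3).
$$

The lowering jumps contribute $O(\eta^6s^2)$ and the Raman jumps $O(\gamma_{me}\eta^4s^2)$. Equations (B3) and (C4) give $\|Y_3\|_\rho\lesssim\eta^2s(\eta+\sqrt{\gamma_{me}})$. With Eq. (C5),

$$
\|P_3-\eta^2(Z_3z)\,v\|_\rho\lesssim\eta^2s(\eta+\sqrt{\gamma_{me}}).\tag{D4}
$$

We claim that $\chi=Z_3z^0$ has $a^2\chi\ne0$ at $\kappa=\gamma_m=0$. Suppose instead that $\chi$ has no component with two or more photons. The rows $\langle3|$, $\langle2,E|$, $\langle2,M|$ and $\langle1,EE|$ of $\mathcal H_3\chi=-a^\dagger z^0$ then read

$$
\begin{aligned}
&z_1^0=0,\qquad 2g\chi_{1,EE}=-\sqrt2z^0_2,\qquad \sqrt2g\chi_{1,EM}=-\sqrt2z^0_3,\\
&2\epsilon\chi_{1,EE}+\sqrt2\Omega\chi_{1,EM}=-z^0_4 .
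\end{aligned}
$$

These imply $z_4^0=\sqrt2(\epsilon z_2^0+\Omega z_3^0)/g$. Row 2 of the equation for $z^0$ gives $\epsilon z_2^0+\Omega z_3^0=-\sqrt2gz_4^0$. Together they force $z_4^0=0$, which contradicts Eq. (A2).

By compactness, $\|a^2Z_3z\|\gtrsim1$. Since $\langle a^{\dagger2}a^2\rangle\ge\|a^2P_3\|_\rho^2$, Eq. (D4) yields

$$
\eta\lesssim\mathcal G+\eta(\eta+\sqrt{\gamma_{me}}).\tag{D5}
$$

For small $\kappa$, Eqs. (D2) and (D3) give $|\mathcal M|+\sqrt{\gamma_{me}}\lesssim\mathcal G+\eta$. Inserting this in Eq. (D5) gives $\eta\lesssim\mathcal G$. This proves Eq. (9) and completes the proof of Theorem 2. ∎
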